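\documentclass[preprint,12pt,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Classification of the Polynomial States of a Relativistic Two-dimensional
Hydrogen-like Atom in a Constant Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all polynomial bound states of the Dirac equation for a two-dimensional
hydrogen-like atom in a constant magnetic field, for every degree, angular momentum and
subcritical charge. The two radial functions are consecutive orthogonal polynomials for a
Gaussian weight with a jump. The height of the jump solves one rational equation and gives the
energy and the field as ratios of Hankel determinants. We count the real solutions exactly. All
but at most two of each degree come in pairs, and a single critical charge decides whether a
given pair exists. For the Klein-Gordon equation we prove that the reported count
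${\rm int}(n/2)$ fails for all large orders $n$, however small the charge.
\end{abstract}

\maketitle

A planar electron bound to a point charge in a perpendicular magnetic field is the basic model
of an impurity in a quantum well or in graphene. For a general field strength its relativistic
levels have been computed by numerical, perturbative and semiclassical methods
\cite{VP2,Kim,Szm,IG}. Exact solutions exist at special values of the field, and they serve as
tests for such computations \cite{Kim}.

For a spinless particle of energy $E$ and angular momentum $m$, with nuclear charge $Z$ and
field ${\cal B}>0$, the radial Klein-Gordon equation in atomic units is
\begin{equation}
\label{kg}
u''+\left[\frac{\frac14-m^2+\alpha^2}{\rho^2}+\frac{\delta}{\rho}-\rho^2
+\frac{E^2-c^4}{c^2b^2}-2m\right]u=0,
\end{equation}
where $\alpha=Z/c$, $b=\sqrt{{\cal B}/2c}$, $\rho=br$ and $\delta=2\alpha E/cb$. Extending the
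nonrelativistic work of Taut \cite{Taut}, Villalba and Pino \cite{VP} found that at particular
fields (\ref{kg}) is solved by a polynomial of degree $n-1$ times the asymptotic factors. They
gave closed forms for $n=2,3$, reported ${\rm int}(n/2)$ allowed fields on the basis of a table
for $n\le10$, and left the Dirac equation open.

Ho and Khalilov \cite{HK} derived the termination conditions for the Dirac equation, examined the
three lowest degrees, and noticed that solutions can disappear as the charge grows. Chiang and
Ho rewrote these conditions as Bethe ansatz equations, showed that the $sl(2)$ structure of the
spinless problem is lost, and found an $osp(2,2)$ structure instead \cite{CH1,CH2}; see also
\cite{BN,Zhang}. These works give algebraic equations for each degree, whose roots need not be
real. To our knowledge, beyond the lowest degrees it has not been determined how many roots are
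physical, which levels they describe, or for which charges they exist.

In this article we answer these questions for all degrees. We show that the polynomial Dirac
states correspond one-to-one to the real roots of an equation $J(\xi)=j$, where $j$ is the total
angular momentum and $J$ is an explicit rational function. We then prove that all critical points
of $J$ are real and simple, and that its critical values move monotonically with the charge. This
gives the exact number of states. Finally, we count the solutions of (\ref{kg}).

The differential relations for orthogonal polynomials that we use are of a classical type
\cite{Shohat,CI}. Gaussian weights with a jump are studied in \cite{CP,CD}, and a correspondence
between polynomial solutions of second order equations and orthogonal polynomials is developed in
\cite{BCG}. Our contribution is the identification with the Dirac problem and the classification
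that follows from it.

The Dirac Hamiltonian is
\begin{equation}
H=c\,\vec\sigma\cdot\Big(\vec p+\frac1{2c}\vec{\cal B}\times\vec r\Big)+sc^2\sigma_3-\frac Zr,
\end{equation}
where $s=\pm1$ labels the two spin orientations. For the spinor with components
$-r^{-1/2}Ge^{i(j-1/2)\vartheta}$ and $ir^{-1/2}Fe^{i(j+1/2)\vartheta}$, the radial equations are
\begin{equation}
\label{dirac}
F'+\Big(\frac j\rho+\rho\Big)F+\Big(x+\frac\alpha\rho\Big)G=0,\qquad
G'-\Big(\frac j\rho+\rho\Big)G-\Big(y+\frac\alpha\rho\Big)F=0,
\end{equation}
with $x=(E-sc^2)/cb$ and $y=(E+sc^2)/cb$. Conversely, a real pair $(x,y)$ gives
\begin{equation}
\label{phys}
E=c^2\frac{x+y}{|x-y|},\qquad {\cal B}=\frac{8c^3}{(x-y)^2},\qquad s={\rm sgn}(y-x).
\end{equation}
A solution with $x=y$ corresponds to no finite field, but it solves the massless equation at
every field. We include it in the count. We assume that the charge is subcritical,
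$0<\alpha<|j|$, and put $\gamma=\sqrt{j^2-\alpha^2}$. Physically $j$ is half an odd integer, but
the arguments hold for real $j$.

A \emph{polynomial state} is a nonzero solution $F=\rho^\gamma e^{-\rho^2/2}P$,
$G=\rho^\gamma e^{-\rho^2/2}Q$ with $x,y$ real and $P,Q$ polynomials. These satisfy
\begin{equation}
\label{pq}
\rho P'+(\gamma+j)P+(x\rho+\alpha)Q=0,\qquad
\rho Q'+(\gamma-j-2\rho^2)Q-(y\rho+\alpha)P=0 .
\end{equation}
The coefficients of $\rho^k$ in $P,Q$ follow from the lower ones through a $2\times2$ system with
determinant $k(k+2\gamma)$, which has rank one for $k=0$. Hence $(x,y)$ determines the state up
to a factor. Neither polynomial can vanish identically. We take $P$ real and monic, and call its
degree $n$ the degree of the state. The second equation forces $\deg Q\le n-1$, so $n\geq1$, and
the leading terms give the known relation \cite{HK}
\begin{equation}
\label{xy}
xy=2(n+\gamma+j),\qquad\mbox{that is,}\qquad E^2-c^4=c{\cal B}(n+\gamma+j).
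\end{equation}
The reflection $\rho\to-\rho$ turns a solution of (\ref{pq}) into one with $(-x,-y)$. It reverses
both $E$ and $s$ at the same field. We count states modulo this reflection, which amounts to
fixing $s$ and allowing both signs of $E$.

In order to solve (\ref{pq}) we introduce, for a real parameter $\xi$, the functional
\begin{equation}
\av f=\av f_++\xi\av f_-,\qquad
\av f_\pm=\int_{\pm\rho>0}f(\rho)\,|\rho|^{2\gamma}e^{-\rho^2}d\rho .
\end{equation}
Since $\gamma>0$, integration by parts gives, for every polynomial $f$,
\begin{equation}
\label{ibp}
\av{f'}=\av{(2\rho-2\gamma/\rho)f}.
\end{equation}
The moments and their Hankel determinants are
\begin{equation}
\mu_k=\av{\rho^k}=\frac{1+(-1)^k\xi}2\,\Gamma\Big(\gamma+\frac{k+1}2\Big),\qquad
D_n^{(l)}=\det\big(\mu_{i+k+l}\big)_{i,k=0}^{n-1},
\end{equation}
for $l=0,\pm1$. We write $D_n$ and $D_n^\pm$ for these, with $D_0^{(l)}=1$.

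The matrix of $D_n^{(l)}$ has the form $A+(-1)^l\xi A'$, where $A$ and $A'$ are positive definite
Gram matrices. Therefore $D_n^{(l)}$ is a polynomial of degree $n$ in $\xi$, positive at $\xi=0$,
with real zeros. The zeros are negative for $l=0$ and positive for $l=\pm1$. By the minimax
principle, those of $D_n$ and $D_{n+1}$ interlace, at least weakly.

The zeros are also simple. At a zero, the sign of $\xi$ makes $\av{\rho^{l+1}f^2}>0$ for every
real polynomial $f\neq0$. A null vector of the matrix is a polynomial $f$ of degree less than $n$
with $\av{\rho^{l+k}f}=0$ for $0\le k<n$. It follows that
\begin{equation}
\label{null}
\deg f=n-1,\qquad \av{\rho^{l+n}f}\ne0 .
\end{equation}
The null space is thus one-dimensional, and for a definite pencil this means that the zero is
simple.

Now let $D_n(\xi)\neq0$. There are then a unique monic $P$ of degree $n$ and a unique $R$ of
degree less than $n$ such that
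\begin{equation}
\label{op}
\av{\rho^kP}=0,\qquad \av{\rho^kR}=\delta_{k,n-1},\qquad 0\le k<n .
\end{equation}
Put $h=\av{P^2}$, $g=\av{R^2}$, $p=\av{P/\rho}$ and $q=\av{R/\rho}$. Note that $g$ is the
coefficient of $\rho^{n-1}$ in $R$. Cramer's rule gives $h=D_{n+1}/D_n$, $g=D_{n-1}/D_n$ and
\begin{equation}
\label{cramer}
\big(P(0),\,p,\,R(0),\,q\big)=\frac{(-1)^n}{D_n}
\big(D_n^+,\,D_{n+1}^-,\,-D_{n-1}^+,\,-D_n^-\big).
\end{equation}
Evaluating $\av{PR/\rho}$ in two ways with (\ref{op}), we find $pR(0)=qP(0)+1$. Consequently the
polynomial $T=[R(0)P-P(0)R]/\rho$ satisfies $\av T=1$, and by (\ref{op}) we have $\av{Tf}=f(0)$
whenever $\deg f<n$. For the same $f$, equation (\ref{ibp}) gives
\[
\av{(P'-2hR)f}=-2\gamma pf(0),\qquad \av{(R'-2\rho R+2gP)f}=-2\gamma qf(0).
\]
Both polynomials in parentheses have degree less than $n$, so they equal $-2\gamma pT$ and
$-2\gamma qT$ respectively. After multiplication by $\rho$ we obtain
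\begin{equation}
\label{ladder}
\rho P'+(\gamma+J)P=(2h\rho+U)R,\qquad
\rho R'+(\gamma-J-2\rho^2)R=-(2g\rho+V)P,
\end{equation}
where $\gamma+J=2\gamma pR(0)$, $\gamma-J=-2\gamma qP(0)$, and
\begin{equation}
\label{UV}
U=2\gamma pP(0),\qquad V=2\gamma qR(0),\qquad UV=J^2-\gamma^2 .
\end{equation}
The coefficient of $\rho^n$ in the first equation gives $n+\gamma+J=2hg$. We thus have three
expressions for one rational function:
\begin{equation}
\label{J}
J(\xi)=\gamma-2\gamma\frac{D_n^+D_n^-}{D_n^2}
=-\gamma-2\gamma\frac{D_{n-1}^+D_{n+1}^-}{D_n^2}
=-n-\gamma+2\frac{D_{n+1}D_{n-1}}{D_n^2}.
\end{equation}
If $J(\xi)=j$, then $UV=\alpha^2$, and (\ref{ladder}) becomes the Dirac system (\ref{pq}) with
\begin{equation}
\label{sol}
Q=-\frac U\alpha R,\qquad
x=\frac{2\alpha h}U=\frac{\alpha D_nD_{n+1}}{\gamma D_n^+D_{n+1}^-},\qquad
y=\frac{2\alpha g}V=\frac{\alpha D_nD_{n-1}}{\gamma D_{n-1}^+D_n^-}.
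\end{equation}

Let us show that no other polynomial state exists. Take any solution of (\ref{pq}) of degree $n$.
After a reflection if necessary, we can choose $\xi\in[-1,1]$ with $\av P=0$. Put
$P_k=\av{\rho^kP}$ and $Q_k=\av{\rho^kQ}$. Multiplying (\ref{pq}) by $\rho^k$, $k\geq-1$, and
using (\ref{ibp}), we get
\begin{align}
\label{ma}
2P_{k+2}+xQ_{k+1}&=(k+1+\gamma-j)P_k-\alpha Q_k,\\
\label{mb}
yP_{k+1}+(k+1+\gamma+j)Q_k&=-\alpha P_k .
\end{align}
Since $P_0=0$ and $\gamma^2-j^2=-\alpha^2$, equation (\ref{mb}) at $k=-1$ makes the right side of
(\ref{ma}) vanish at $k=-1$. For $k=0,\dots,n-2$ in turn, (\ref{ma}) at $k-1$ and (\ref{mb}) at
$k$ then form a homogeneous system for $(P_{k+1},Q_k)$. By (\ref{xy}) its determinant is
$2(k+1-n)\neq0$. Hence $P_k=0$ for $0\le k<n$ and $Q_k=0$ for $0\le k<n-1$.

Moreover $D_n(\xi)\ne0$, since a null vector $f$ would satisfy both $\av{fP}=0$ and, by
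(\ref{null}), $\av{fP}\neq0$. So $P$ is the polynomial of (\ref{op}), and $Q=-\lambda R$ with
$\lambda\neq0$. Comparing the second equations of (\ref{pq}) and (\ref{ladder}), we have
\[
(J-j)R+\big[(y/\lambda-2g)\rho+\alpha/\lambda-V\big]P=0 .
\]
As $\deg R<\deg P$, both terms vanish. This and the first equations give $J=j$ and (\ref{sol}).

The value of $\xi$ is unique. Otherwise $P$ would be orthogonal to all lower degrees on each
half-line separately, and its zeros would be both all positive and all negative. The reflection
replaces $\xi$ by $1/\xi$. We have proved that \emph{the polynomial states of degree $n$
correspond one-to-one, through (\ref{op}) and (\ref{sol}), to the roots of $J(\xi)=j$ in
$[-1,1]$.}

To count these roots we need the graph of $J$. By (\ref{J}), $J'$ is a polynomial of degree at
most $3n-2$ divided by $D_n^3$, and we can locate all its zeros. For $\xi\le0$ the determinants
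$D_k^\pm$ are positive. Hence $J<-\gamma$ there, and $J\to-\infty$ at each of the $n$ zeros of
$D_n$. This gives $n-1$ critical points, one between each two consecutive poles. The equation
$J=\gamma$ has $2n$ positive roots, each at most double, so Rolle's theorem gives $2n-1$ distinct
positive critical points $\eta_1<\dots<\eta_{2n-1}$. The total is $3n-2$. Therefore \emph{there
are no other critical points, and all are simple.}

In particular $J$ increases from $-\infty$, at the pole $\xi_1$ nearest to the origin, up to
$\eta_1$. The $\eta_i$ are maxima for odd $i$ and minima for even $i$. Each $\eta_i$ lies between
the $i$th and the $(i+1)$th root of $J=\gamma$, counted with multiplicity. The same holds for the
$2n$ positive roots of $J=-\gamma$. It follows that
\begin{equation}
\label{osc}
(-1)^{i-1}J(\eta_i)\ge\gamma .
\end{equation}
Since $\xi\mu_k(1/\xi)=(-1)^k\mu_k(\xi)$, we have $J(1/\xi)=J(\xi)$ and $\eta_n=1$. At $\xi=1$
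the weight is even, so $P(0)=0$ for odd $n$ and $R(0)=0$ for even $n$. Thus
$J(1)=(-1)^{n-1}\gamma$.

For $\xi\geq0$ the weight is nonnegative. Then $h,g>0$, and the zeros of $P$ and $R$ are real and
simple. Each zero decreases strictly with $\xi>0$, by the argument of Markov's theorem
\cite{Szego}. Indeed, if $P=(\rho-\rho_k)f$, differentiation of $\av{Pf}=0$ gives
\[
\av{f^2}\frac{d\rho_k}{d\xi}=\av{(\rho-\rho_k)f^2}_-=-\frac1\xi\av{(\rho-\rho_k)f^2}_+ .
\]
The middle expression is negative if $\rho_k\geq0$, and the last one is negative if $\rho_k<0$.
The proof for $R$ is the same. The sum $S$ of the zeros of $P$ vanishes at $\xi=1$, so it is
positive on $[0,1)$. The coefficients of $\rho^{n-1}$ and $\rho^n$ in the first and second
equations (\ref{ladder}), respectively, give $S=gU+hV$. Hence
\begin{equation}
\label{S}
gU+hV>0,\qquad 0\le\xi<1 .
\end{equation}
Equality in (\ref{osc}) requires a double root of $J=\pm\gamma$, and then $U=V=0$ by
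(\ref{cramer})--(\ref{J}). So (\ref{osc}) is strict for $i<n$.

Consequently the set where $|J|>\gamma$ meets $[0,1)$ in $n$ intervals $I_0\ni0$ and
$I_i\ni\eta_i$, $1\le i<n$. On $I_i$ the sign of $J$ is $(-1)^{i-1}$. By (\ref{UV}), (\ref{sol})
and (\ref{S}), the quantities $U,V,x,y$ are all positive there, so $E>c^2$.

Let $N$ be the total number of positive zeros of $P$ and $R$, that is, of nodes of $F$ and $G$.
It does not increase with $\xi$, and it equals $2n-1$ at $\xi=0$. At $\xi=1$ one zero lies at the
origin and $n-1$ are positive, so $N\geq n$ for $\xi<1$. On $I_i$ we have $P(0)R(0)\neq0$, so $N$
is constant. The relation $(\gamma+J)P(0)=UR(0)$ gives $(-1)^N={\rm sgn}\,J$, so $N$ drops by at
least one from each interval to the next. The two bounds leave only
\begin{equation}
\label{nodes}
N=2n-1-i\qquad\mbox{on } I_i .
\end{equation}

We turn to negative $\xi$. The poles are symmetric under $\xi\to1/\xi$, so $-1$ is a pole exactly
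when $n$ is odd. The poles in $[-1,0)$ therefore enclose ${\rm int}[(n-1)/2]$ intervals, each with
a single maximum $\tilde\eta_i$. For even $n$ there remains an interval starting at $-1$, on which
$J$ decreases to $-\infty$ from $J(-1)=-n-\gamma$. This value follows from $D_{n\pm1}(-1)=0$.

By (\ref{J}), $D_{n+1}D_{n-1}\neq0$ at the poles. By interlacing, both factors then vanish
somewhere between any two consecutive poles. Thus $J(\tilde\eta_i)\geq-n-\gamma$, with equality
only if $h=g=0$ at $\tilde\eta_i$. In that case the corresponding state would have $x=y=0$ and be
invariant under the reflection, which forces $\xi^2=1$. Hence $xy>0$ at every $\tilde\eta_i$.

Roots with $\xi\le0$ need a large charge. For such $\xi$ the form $\av{\rho f^2}$ is positive
definite. From (\ref{ibp}) and (\ref{op}) we find $\av{\rho P^2}=U/2$, $\av{\rho R^2}=V/2$ and
$\av{\rho PR}=hg$. The Cauchy-Schwarz inequality gives $|n+\gamma+j|\le\alpha$. Since
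$|j|-\gamma<\alpha$,
\begin{equation}
\label{large}
\xi\le0\quad\mbox{implies}\quad \alpha>n/2 .
\end{equation}

It remains to find how the critical values depend on the charge. Consider a smooth family of
states, and denote by a dot the derivative along it. From (\ref{dirac}),
\[
(G\dot F-F\dot G)'=-\frac{2}{\rho}\,\dot{\jmath}\,FG-\Big(\dot x+\frac{\dot\alpha}\rho\Big)G^2
-\Big(\dot y+\frac{\dot\alpha}\rho\Big)F^2 ,
\]
and $G\dot F-F\dot G=\rho^{2\gamma}e^{-\rho^2}(Q\dot P-P\dot Q)$ vanishes at $0$ and $\infty$.
Suppose that $\dot{\jmath}=0$, $xy>0$ and $\xi\neq0$ at some point of the family, and put
$t=\frac12\ln(x/y)$. Integrating, and using $\gamma\dot\gamma=-\alpha\dot\alpha$ and (\ref{xy}),
we obtain
\begin{equation}
\label{var}
\av{xQ^2-yP^2}_+\,\dot t+\frac\Lambda\gamma\,\dot\alpha=0,\qquad
\Lambda=\Big\langle\Big(\frac\gamma\rho-\frac\alpha x\Big)P^2
+\Big(\frac\gamma\rho-\frac\alpha y\Big)Q^2\Big\rangle_+ .
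\end{equation}

Orthogonality controls both coefficients. Differentiating (\ref{op}) with respect to $\xi$ gives
$\partial_\xi h=\av{P^2}_-$ and $\partial_\xi g=-\av{R^2}_-$. Therefore
$\xi J'=2h\av{R^2}_+-2g\av{P^2}_+$, and by (\ref{sol})
\begin{equation}
\label{first}
\av{xQ^2-yP^2}_+=\frac U\alpha\,\xi J'(\xi).
\end{equation}
Next, $\gamma\av{P^2/\rho}=U/2=\alpha h/x$ and $\gamma\av{R^2/\rho}=V/2=\alpha g/y$. The
expression averaged in $\Lambda$ thus has zero average over the whole line, so
\begin{equation}
\label{second}
\Lambda=\xi\,\Big\langle\Big(\frac\gamma{|\rho|}+\frac\alpha x\Big)P^2
+\Big(\frac\gamma{|\rho|}+\frac\alpha y\Big)Q^2\Big\rangle_- .
\end{equation}
If $x,y>0$ this has the sign of $\xi$. If $x,y<0$, then $\Lambda>0$ by its definition. In either
case $\Lambda\ne0$.

Let $\eta$ be one of the $\eta_i$ with $i<n$, or one of the $\tilde\eta_i$. Being a simple
critical point, it depends smoothly on $\gamma>0$. Apply (\ref{var}) to the family $\xi=\eta$,
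$j=J(\eta)$, with $\gamma$ as the parameter. If $\dot{\jmath}$ vanished somewhere, we would have
$\dot\alpha=-\gamma/\alpha\neq0$ and $J'=0$, hence $\Lambda=0$, a contradiction. So
$M(\gamma)=|J(\eta)|$ is strictly monotonic. Since $M(\gamma)>\gamma$, it is increasing. For given
$j$ we define
\begin{equation}
\label{crit}
\alpha_\eta=\sqrt{j^2-\gamma_\eta^2}\in(0,|j|\,],\qquad
\gamma_\eta=\inf\{\gamma>0:\ M(\gamma)>|j|\}.
\end{equation}
Then $M(\gamma)-|j|$ has the sign of $\alpha_\eta-\alpha$ for all $0<\alpha<|j|$. Reading the
roots of $J=j$ from the graph, we arrive at our main result.

\medskip
\noindent\emph{For $n\geq1$ and $0<\alpha<|j|$, the polynomial Dirac states of degree $n$ are
exactly the following.}
\begin{enumerate}
\item[(i)] \emph{For $j<0$ there is one state, with $\xi\in(\xi_1,\eta_1)$, that exists for every
charge. If $\alpha\le n/2$, it has $2n-1$ nodes.}
\item[(ii)] \emph{To each $N$ with $n\le N\le2n-2$ and $(-1)^N={\rm sgn}\,j$ belongs a critical
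charge $\alpha_{nN}(j)$, given by (\ref{crit}) with $\eta=\eta_{2n-1-N}$. The interval
$I_{2n-1-N}$ contributes two states if $\alpha<\alpha_{nN}$, one if $\alpha=\alpha_{nN}$, and none
if $\alpha>\alpha_{nN}$. These states have $N$ nodes.}
\item[(iii)] \emph{For $j<0$, each of the ${\rm int}[(n-1)/2]$ points $\eta=\tilde\eta_i$
contributes two states if $\alpha>\alpha_\eta$, one if $\alpha=\alpha_\eta$, and none if
$\alpha<\alpha_\eta$. For even $n$ there is one more state exactly when $|j|-\gamma\geq n$. No
state of this kind exists for $\alpha\le n/2$.}
\end{enumerate}
\emph{In every case the energy and the field are given by (\ref{phys}) and (\ref{sol}).}
\medskip

For weak charges the number of states is thus $2\,{\rm int}(n/2)$ if $j>0$, and
$1+2\,{\rm int}[(n-1)/2]$ if $j<0$. Table 1 lists the first cases.

\begin{center}
\begin{tabular}{|c||c|c||c|c|c|}\hline
 & \multicolumn{2}{c||}{$j>0$} & \multicolumn{3}{c|}{$j<0$}\\ \hline
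$n$ & $N$ of the pairs & states & $N$ of the single state & $N$ of the pairs & states\\ \hline
1 & -- & 0 & 1 & -- & 1\\ \hline
2 & 2 & 2 & 3 & -- & 1\\ \hline
3 & 4 & 2 & 5 & 3 & 3\\ \hline
4 & 4, 6 & 4 & 7 & 5 & 3\\ \hline
5 & 6, 8 & 4 & 9 & 5, 7 & 5\\ \hline
6 & 6, 8, 10 & 6 & 11 & 7, 9 & 5\\ \hline
\end{tabular}

\medskip
{\small {\bf Table 1} Polynomial Dirac states at weak charge. $N$ is the total number of nodes of
$F$ and $G$. Each pair is lost when $\alpha$ exceeds $\alpha_{nN}(j)$.}
\end{center}

The same formulas show how a pair of type (ii) evolves. Fix $j$ and vary $\alpha<\alpha_{nN}$.
The two roots have opposite signs of $J'$, so by (\ref{var})--(\ref{second}) $t$ increases
strictly on one and decreases strictly on the other. As $\alpha\to0$ they tend to the ends of
their interval, where exactly one of $U,V$ vanishes by (\ref{UV}) and (\ref{S}). Since
$x/y=hV/gU$, one member starts from $t=-\infty$ and the other from $t=+\infty$. These are
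nonrelativistic states of opposite spin.

The two values of $t$ cannot meet before $\alpha_{nN}$, because $(x,y)$ determines the state. If
$\alpha_{nN}<|j|$, they do meet there. Hence \emph{each pair of type (ii) gives a state of the
massless equation for at most one charge, and for exactly one if $\alpha_{nN}<|j|$.} At this
charge the field (\ref{phys}) passes through infinity.

Let us work out the two lowest degrees, with $z=(\mu_1/\mu_0)^2$. For $n=1$ we have
$J=\gamma-2z$. There is a state only for $j<0$, with
\begin{equation}
E=-\frac{sc^2}{1+2\gamma+2j},\qquad {\cal B}=\frac{4c^3(|j|-\gamma)}{(1+2\gamma+2j)^2},
\end{equation}
in agreement with \cite{HK}, where $s=1$. For $n=2$, with $v=1/(2\gamma+1-2z)$,
\begin{equation}
J=\gamma-(v-1)\big[(2\gamma+1)v-2\gamma-2\big],\qquad J(\eta_1)=\gamma+\frac1{8\gamma+4}.
\end{equation}
Setting $J(\eta_1)=j$, we obtain for $j=\frac12,\frac32,\dots$
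\begin{equation}
\alpha_{22}(j)=\frac12\left(\sqrt{j^2+j-\tfrac14}-j+\tfrac12\right).
\end{equation}
For $j=\frac12$ this is $1/\sqrt8\approx1/2.828$, so the pair exists for integer $Z\le48$. The
smaller value $1/2.936$ given as critical in \cite{HK} is the charge at which $|E|$ diverges. It
is the massless point described above, and the pair survives beyond it.

The spinless problem is simpler. Let now $\gamma=\sqrt{m^2-\alpha^2}$, with $0<\alpha<|m|$, and
substitute $u=\rho^{\gamma+1/2}e^{-\rho^2/2}\sum_{k=0}^{n-1}a_k\rho^k$ into (\ref{kg}). As in
\cite{VP}, one finds $E^2-c^4=c{\cal B}(n+m+\gamma)$ and
\begin{equation}
(k+1)(k+1+2\gamma)a_{k+1}+\delta a_k+2(n-k)a_{k-1}=0,\qquad 0\le k<n,
\end{equation}
with $a_{-1}=a_n=0$. By the usual symmetrization, $\delta$ is an eigenvalue of the $n\times n$
symmetric tridiagonal matrix $K_n$ with zero diagonal and off-diagonal entries
$\sqrt{2k(k+2\gamma)(n-k)}$, $1\le k<n$. Its spectrum is simple and symmetric about zero, so there
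are ${\rm int}(n/2)$ positive eigenvalues $\delta_1>\delta_2>\cdots$. Eliminating $b$, we get for
positive energy
\begin{equation}
E=c^2\left[1-\frac{8\alpha^2(n+m+\gamma)}{\delta_i^2}\right]^{-1/2},\qquad
{\cal B}=\frac{8Z^2E^2}{c^3\delta_i^2}.
\end{equation}
For $n=2,3$ these are the formulas of \cite{VP}. The allowed fields are therefore exactly those
for which
\begin{equation}
\label{kgcond}
\delta_i^2>8\alpha^2(n+m+\gamma).
\end{equation}

This condition cannot hold for all $i$ when $n$ is large. The entries of $K_n/\sqrt{2n}$ tend to
$\sqrt{k(k+2\gamma)}$. These form the Jacobi matrix of the Meixner-Pollaczek polynomials
orthogonal on the real line with the weight $|\Gamma(\gamma+\frac12+\frac i2\tau)|^2$ \cite{KLS}.
Hence the moments of the spectral measure of $K_n/\sqrt{2n}$, taken in the first basis vector,
converge to the normalized moments of this weight. The weight decays exponentially, so it is
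determined by its moments, and the measures converge weakly.

Since the weight is everywhere positive, every open interval contains an eigenvalue of
$K_n/\sqrt{2n}$ for all large $n$. The number of eigenvalues in $(0,\alpha)$ thus tends to
infinity. Each of them has $\delta_i^2<2n\alpha^2$ and violates (\ref{kgcond}) for large $n$. We
conclude that \emph{for every $m$ and every $0<\alpha<|m|$, the number of allowed Klein-Gordon
fields falls short of ${\rm int}(n/2)$ by an amount that tends to infinity with $n$.}

Our results concern polynomial states, and they do not give the spectrum at a general field. For
$n\geq3$ we have characterized the critical charges by (\ref{crit}), not in closed form. The
classification also shows the reach of the polynomial method. For $\alpha\le\frac12$ no nodeless
Dirac state is polynomial, and summing (i) and (ii) over $n$ shows that, for each $j$, at most $N$
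polynomial states have $N$ nodes. When $(-1)^N={\rm sgn}\,j$, this bound is attained for all
sufficiently weak charges.

\end{document}
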